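\documentclass[a4paper, 11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{comments}[lemma]{Comments}

\title{\sffamily\bfseries Binary forms with the same value set:\\ a short proof in the case of ${\bf D}_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fouvry and Koymans proved that a binary form with non-zero discriminant and automorphism group $D_4$ is determined by its value set, up to ${\rm GL}(2,\Z)$--equivalence. We give a short proof, with no classification of lattice coverings and no case analysis. It also shows that every inclusion between the value sets of two such forms of equal degree comes from an integral change of variables.
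\end{abstract}

\section{Introduction}
For $d \geq 3$, let ${\rm Bin}(d,\Q)$ and ${\rm Bin}(d,\Z)$ be the sets of binary forms of degree $d$ and non-zero discriminant, with rational and with integer coefficients respectively. For a $2 \times 2$ matrix $\gamma$, let $F \circ \gamma$ be the form ${\bf x} \mapsto F(\gamma {\bf x})$. In the series \cite{FK1, FK2, FK3}, Fouvry and Koymans settled the following question.

\begin{question}
\label{question}
Suppose that $F, G \in {\rm Bin}(d,\Q)$ satisfy $F(\Z^2) = G(\Z^2)$. Must we have $F = G \circ \gamma$ for some $\gamma \in {\rm GL}(2,\Z)$?
\end{question}

They call $F$ \emph{extraordinary} if the answer is negative for some $G$. Whether this happens is governed by the group
$$
{\rm Aut}(F,\Q) := \{\gamma \in {\rm GL}(2,\Q) : F \circ \gamma = F\}.
$$
The subject of \cite{FK2}, and of this paper, is the case where this group is conjugate to the dihedral group of order $8$,
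\begin{equation}
\label{defD4}
{\bf D}_4 := \{\pm {\rm id}, \pm S, \pm T, \pm ST\}, \quad \text{ where } \quad
S := \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}, \quad
T := \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}.
\end{equation}
Our aim is a simpler proof of \cite[Theorem 1.2]{FK2}, which reads as follows.

\begin{theorem}[Fouvry--Koymans]
\label{central}
If $F \in {\rm Bin}(d,\Q)$ and ${\rm Aut}(F,\Q)$ is ${\rm GL}(2,\Q)$--conjugate to ${\bf D}_4$, then $F$ is not extraordinary.
\end{theorem}

We deduce it from a stronger statement, in which only one inclusion is assumed.

\begin{theorem}
\label{inclusion}
Let $F, G \in {\rm Bin}(d,\Q)$, and suppose that ${\rm Aut}(F,\Q)$ or ${\rm Aut}(G,\Q)$ is ${\rm GL}(2,\Q)$--conjugate to ${\bf D}_4$. Then $F(\Z^2) \subseteq G(\Z^2)$ if and only if $F = G \circ \tau$ for some matrix $\tau$ with integer entries.
\end{theorem}

Since ${\rm Aut}(X^4+Y^4,\Q) = {\bf D}_4$ by \cite[Lemma 3.3]{SX}, we obtain for instance

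\begin{corollary}
If every value of $F \in {\rm Bin}(4,\Q)$ on $\Z^2$ is a sum of two fourth powers of integers, then $F$ is a sum of two fourth powers of linear forms with integer coefficients.
\end{corollary}

The proof in \cite{FK2} has three stages. First, the equality of the value sets is turned into a covering of $\Z^2$ by four lattices. This stage is imported from \cite{FK1} and uses a theorem of Fouvry and Waldschmidt \cite{FW}. Second, the minimal coverings by at most four lattices are enumerated; this list can now also be recovered from the general theory of Cremona and Koymans \cite{CK}. Third, the congruences defining the four lattices are compared with the list, in a long discussion on seven integer parameters.

We keep the idea of the first stage, which is due to Fouvry and Koymans. In \S \ref{sCovering} we prove the version that we need from two standard counting estimates, so that no result of \cite{FK1, FK2, FK3} is assumed. The argument there follows the method of Heath-Brown \cite[Theorem 8]{HB}, also used in \cite{SX} and \cite{FW}, and as in these works the estimates are not elementary.

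The new part is \S \ref{sDihedral}, where a half-page argument replaces the second and third stages. As in \cite{FK2} and \cite{CK}, we use the fact that a proper sublattice contains no basis of $\Z^2$. Our observation is that a vector fixed by a reflection lies in two of the four lattices at once. This forces the reflection to reduce modulo $2$ to an element of order $2$, which cannot happen for both generators of the group.

\section{From value sets to coverings}
\label{sCovering}
\subsection{Some definitions}
We write $\vert {\bf x} \vert$ for the sup norm, and implied constants may depend on the forms. Following \cite{FK2}, we put
$$
L(\tau) := \{{\bf x} \in \Z^2 : \tau {\bf x} \in \Z^2\}, \qquad
{\rm Isom}(G \rightarrow F, \Q) := \{\tau \in {\rm GL}(2,\Q) : G \circ \tau = F\}.
$$
The group ${\rm Aut}(F,\Q)$ is finite. Indeed, an automorphism permutes the $d \geq 3$ zeros of $F$ in $\mathbb P^1(\mathbb C)$, and this permutation determines it up to sign. The set ${\rm Isom}(G \rightarrow F, \Q)$ is either empty or a coset $\rho \cdot {\rm Aut}(F,\Q)$, so it is finite too.

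\subsection{Counting solutions}
We quote two results. The first is \cite[Theorems 6 and 12]{HB}.

\begin{lemma}[Heath-Brown]
\label{lHB}
Let $\mathcal X \subset \mathbb P^3$ be a non-singular surface of degree $d \geq 3$ defined over $\Q$. Then $\mathcal X$ contains only finitely many lines. For every $\varepsilon > 0$, the number of rational points of $\mathcal X$ of height at most $B$ that lie on none of these lines is $O_{d,\varepsilon}(B^{52/27+\varepsilon})$.
\end{lemma}

The second is \cite[Lemma 2.2]{SX}, a consequence of Roth's theorem.

\begin{lemma}[Stewart--Xiao]
\label{lSX}
Let $G \in {\rm Bin}(d,\Z)$, $\kappa > 1/d$ and $Z \geq 2$. The number of ${\bf y} \in \Z^2$ with $0 < \vert G({\bf y}) \vert \leq Z$ and $\vert {\bf y} \vert > Z^{\kappa}$ is $O(Z^{1/d} \log Z + Z^{1-(d-2)\kappa})$. In particular, for fixed $\kappa$, it is $o(Z^{2/d})$ as $Z \to \infty$.
\end{lemma}

From Lemma \ref{lHB} we deduce that most solutions of $F({\bf x}) = G({\bf y})$ come from isomorphisms.

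\begin{lemma}
\label{lSolutions}
Let $F, G \in {\rm Bin}(d,\Z)$ and $B \geq 1$. With $O(B^{1.93})$ exceptions, every $({\bf x}, {\bf y}) \in \Z^2 \times \Z^2$ with
$$
F({\bf x}) = G({\bf y}) \neq 0, \qquad \vert {\bf x} \vert, \vert {\bf y} \vert \leq B
$$
satisfies ${\bf y} = \tau {\bf x}$ for some $\tau \in {\rm Isom}(G \rightarrow F, \Q)$.
\end{lemma}

\begin{proof}
The surface $F({\bf x}) = G({\bf y})$ is non-singular, because both discriminants are non-zero. We apply Lemma \ref{lHB}, note that $52/27 < 1.93$, and sum over the greatest common divisor $k$ of the four coordinates. The solutions lying on no line of the surface number $\ll \sum_{k \leq B} (B/k)^{1.93} \ll B^{1.93}$.

Now fix one of the finitely many lines, and let $W \subset \Q^4$ be the span of the solutions lying on it. If $\dim W \leq 1$, there are $O(B)$ of them. Otherwise $W = \{(\alpha {\bf z}, \beta {\bf z}) : {\bf z} \in \Q^2\}$, where $\alpha$ and $\beta$ are rational $2 \times 2$ matrices with $\ker \alpha \cap \ker \beta = \{0\}$, and
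$$
H := F \circ \alpha = G \circ \beta
$$
is a non-zero form. If $\alpha$ is invertible, then $H$ has non-zero discriminant. If it is not, then $H$ is a constant times the $d$-th power of a linear form with kernel $\ker \alpha$. The same holds for $\beta$. So $\alpha$ and $\beta$ are either both invertible, or both singular with the same kernel, and the latter is excluded. Hence $\tau := \beta \alpha^{-1}$ belongs to ${\rm Isom}(G \rightarrow F, \Q)$, and ${\bf y} = \tau {\bf x}$ on $W$.
\end{proof}

\subsection{The covering}
The next proposition is a one-sided version of the last item of \cite[Proposition 2.5]{FK2}.

\begin{prop}
\label{pCovering}
Let $F, G \in {\rm Bin}(d,\Q)$ satisfy $F(\Z^2) \subseteq G(\Z^2)$. Then
$$
\Z^2 = \bigcup_{\tau \in {\rm Isom}(G \rightarrow F, \Q)} L(\tau).
$$
In particular, ${\rm Isom}(G \rightarrow F, \Q)$ is not empty.
\end{prop}

\begin{proof}
After multiplying both forms by the same positive integer, we may assume that they belong to ${\rm Bin}(d,\Z)$. Suppose that the set $\mathcal E$ of vectors of $\Z^2$ lying in no $L(\tau)$ is not empty. It is a union of residue classes modulo a common denominator of the entries of the finitely many $\tau$. So, for large $B$, the set
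$$
\mathcal E(B) := \{{\bf x} \in \mathcal E : \vert {\bf x} \vert \leq B, \ F({\bf x}) \neq 0\}
$$
has $\gg B^2$ elements. By Lemma \ref{lSolutions} applied to the pair $(F, F)$, the equation $F({\bf x}) = F({\bf x}')$ has $O(B^2)$ solutions in $\mathcal E(B) \times \mathcal E(B)$. By the Cauchy--Schwarz inequality, $F$ therefore takes $\gg B^2$ distinct values on $\mathcal E(B)$.

Write each of these values as $F({\bf x}) = G({\bf y})$ with ${\bf x} \in \mathcal E(B)$ and ${\bf y} \in \Z^2$. The values are non-zero and of size $O(B^d)$, and distinct values give distinct ${\bf y}$. By Lemma \ref{lSX} with $Z \asymp B^d$ and $\kappa = 1.03/d$, all but $o(B^2)$ of these ${\bf y}$ satisfy $\vert {\bf y} \vert \ll B^{1.03}$.

We have found $\gg B^2$ solutions $({\bf x}, {\bf y})$ of size $O(B^{1.03})$. None of them satisfies ${\bf y} = \tau {\bf x}$ with $\tau \in {\rm Isom}(G \rightarrow F, \Q)$, since ${\bf x} \in \mathcal E$. Lemma \ref{lSolutions} now gives $B^2 \ll B^{1.03 \cdot 1.93} \leq B^{1.99}$, which is false for large $B$.
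\end{proof}

\section{About coverings with dihedral symmetry}
\label{sDihedral}
This section is elementary and does not involve binary forms.

\begin{prop}
\label{pDihedral}
Let $\Gamma$ be a ${\rm GL}(2,\Q)$--conjugate of ${\bf D}_4$ and let $M$ be a subgroup of $\Q^2$. If
$$
\Z^2 \subseteq \bigcup_{g \in \Gamma} gM,
$$
then $\Z^2 \subseteq gM$ for some $g \in \Gamma$.
\end{prop}

\begin{proof}
Suppose not. Then
\begin{equation}
\label{nobasis}
\text{none of the groups } gM \text{ contains a basis of } \Z^2.
\end{equation}
Let $s, t \in \Gamma$ be the conjugates of the reflections $S, T$ in \eqref{defD4}. Both have eigenvalues $1$ and $-1$, and
\begin{equation}
\label{relations}
st = -ts, \qquad \det(s - t) = -2.
\end{equation}
The groups $gM$ are $M$, $sM$, $tM$ and $stM$. Let $\Z_{(2)}$ be the ring of rational numbers with odd denominator.

\medskip
\noindent $\bullet$ {\it The matrix $s$ has entries in $\Z_{(2)}$, and its reduction modulo $2$ has order $2$.} Choose a primitive vector $u \in \Z^2$ with $su = u$, and complete it to a basis $(u, v)$ of $\Z^2$. As $\det s = -1$, we have $sv = cu - v$ for some $c \in \Q$. Replacing $M$ by a suitable $gM$, we may assume that $u \in M$. Then $u = su$ also lies in $sM$.

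Each of $v$, $v + u$ and $v - u$ forms a basis with $u$. By \eqref{nobasis}, these three vectors avoid $M \cup sM$, so they lie in $tM \cup stM$. Name these last two groups $N$ and $sN$, in such a way that $v \in N$. Again by \eqref{nobasis}, none of $u$, $v + u$ and $v - u$ lies in $N$. Hence $v + u$ and $v - u$ lie in $sN$, and $N$ contains the two vectors
$$
v + s(v \pm u) = (c \pm 1) u.
$$
Thus $N$ contains their difference $2u$. Since it does not contain $u$, it contains no odd multiple of $u$. Write $c = a/b$ in lowest terms. Then $(a + b)u = b(c + 1)u \in N$, so $a + b$ is even, and $a$ and $b$ are both odd. Therefore the matrix of $s$ in the basis $(u, v)$ has entries in $\Z_{(2)}$ and is
$$
\begin{pmatrix} 1 & a/b \\ 0 & -1 \end{pmatrix} \equiv \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix} \bmod 2.
$$
The assertion follows, since it is invariant under conjugation by ${\rm GL}(2,\Z)$.

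\medskip
\noindent $\bullet$ {\it The contradiction.} The same argument applies with $s$ and $t$ exchanged. So $s$ and $t$ both reduce to elements of order $2$ in ${\rm GL}(2, \mathbb F_2) \simeq \mathfrak S_3$, and these reductions commute because $st = -ts$. Two distinct transpositions of $\mathfrak S_3$ do not commute, hence $s \equiv t \bmod 2$. This gives $\det(s - t) \in 4 \Z_{(2)}$, contrary to \eqref{relations}.
\end{proof}

\section{Proof of Theorems \ref{central} and \ref{inclusion}}
\begin{proof}[Proof of Theorem \ref{inclusion}]
If $F = G \circ \tau$ with $\tau$ integral, then clearly $F(\Z^2) \subseteq G(\Z^2)$. Conversely, assume this inclusion. By Proposition \ref{pCovering}, we have $F = G \circ \rho$ for some $\rho \in {\rm GL}(2,\Q)$. Hence
$$
\Gamma := {\rm Aut}(F,\Q) = \rho^{-1} {\rm Aut}(G,\Q) \rho
$$
is conjugate to ${\bf D}_4$, and ${\rm Isom}(G \rightarrow F, \Q) = \rho \Gamma$. Put $M := \rho^{-1} \Z^2$, so that
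$$
L(\rho g^{-1}) = \Z^2 \cap gM \quad \text{ for all } g \in \Gamma.
$$
By Proposition \ref{pCovering}, the groups $gM$ cover $\Z^2$. By Proposition \ref{pDihedral}, one of them contains $\Z^2$. For this $g$, the matrix $\tau := \rho g^{-1}$ has integer entries and satisfies $F = G \circ \tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{central}]
Let $G \in {\rm Bin}(d,\Q)$ satisfy $F(\Z^2) = G(\Z^2)$. Applying Theorem \ref{inclusion} to both inclusions, we find integral matrices $\tau$ and $\tau'$ with $F = G \circ \tau$ and $G = F \circ \tau'$. Then $\tau' \tau$ lies in the finite group ${\rm Aut}(F,\Q)$, so $\det \tau' \cdot \det \tau = \pm 1$. Both factors are integers, and therefore $\tau \in {\rm GL}(2,\Z)$.
\end{proof}

\begin{comments}
\begin{enumerate}
\item Nothing is lost by assuming equal degrees in Question \ref{question}. A form in ${\rm Bin}(d,\Z)$ takes $\asymp Z^{2/d}$ values in $[-Z, Z]$ by \cite[Theorem 1.1]{SX}, so its value set determines $d$.

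\item Up to conjugation, ${\rm Aut}(F,\Q)$ is one of the ten groups of \cite[Table 1]{SX}, and ${\bf D}_4$ is the only one of order $8$. So ``conjugate'' may be replaced by ``isomorphic'' in both theorems.

\item Both theorems hold for every automorphism group of order prime to $3$. Indeed, for the other such groups in the table there are at most two distinct groups $gM$, and $\Z^2$ is not the union of two proper subgroups. Both theorems can fail in the presence of an automorphism of order $3$: the forms $XY(X+Y)$ and $2XY(2X+Y)$ are inequivalent and have the same value set (see \cite{FK1, FK3}).
\end{enumerate}
\end{comments}

\end{document}
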